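\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Zq}{\Z/q\Z}
\newcommand{\bs}{\backslash}
\newcommand{\ve}{\varepsilon}
\newcommand{\rH}{{\rm H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fH}{\mathfrak H}
\newcommand{\of}{\overline f}
\newcommand{\hf}{\widehat f}
\newcommand{\matr}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
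\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Primitive rational points on expanding horospheres]{A short proof of the effective equidistribution of primitive rational points on expanding horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El-Baz, Lee and Str\"ombergsson obtained a power-saving rate in the theorem of Einsiedler, Mozes, Shah and Shapira on primitive rational points on expanding horospheres. We give a short proof of their result, with the same rate and with the order of one Sobolev norm lowered from $2dn$ to $d(n+1)$. Their estimates for matrix Kloosterman sums and their use of the geometry of numbers are both replaced by an average over elementary column operations, followed by a count of orbits. We still use the known bounds for Hecke operators and, when $n=1$, Weil's bound. As a by-product, the general bound for matrix Kloosterman sums follows in a few lines, for every modulus.
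\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup}
Fix integers $1\le n\le d$, and put ${\rm G}=\SL_{d+n}(\R)$ and $\Gamma=\SL_{d+n}(\Z)$. We use the block matrices
\[
n_+(T)=\matr{I_d}{T}{0}{I_n},\qquad
D(q)=\matr{q^{-n/d}I_d}{0}{0}{qI_n},\qquad
h(g,V)=\matr{g}{0}{V}{I_n}.
\]
Let $\rH$ be the group of all $h(g,V)$ with $g\in\SL_d(\R)$ and $V\in\M_{n\times d}(\R)$, where $g=I_d$ is imposed if $n=d$. The closed orbit $\Gamma\bs\Gamma\rH$ carries an invariant probability measure $\mu_\rH$.

As $T$ ranges over the torus $\T=\M_{d\times n}(\R/\Z)$, the points $\Gamma n_+(T)D(q)$ trace out a closed horosphere $\fH_q$ in $\Gamma\bs{\rm G}$. For a positive integer $q$, let $\cR_q$ be the set of \emph{primitive} matrices in $\M_{d\times n}(\Zq)$, meaning those whose rows generate $(\Zq)^n$. The \emph{primitive rational points} on $\fH_q$ are the points with $T=q^{-1}R$ and $R\in\cR_q$. All of them lie in $\Gamma\bs\Gamma\rH$ (see Lemma \ref{lem:coord}).

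\subsection{Informal statement of the main result}
For a function $f$ on $\T\times\Gamma\bs\Gamma\rH$, consider the average
\[
\cA_q(f)=\frac1{\#\cR_q}\sum_{R\in\cR_q}f\bigl(q^{-1}R,\ \Gamma n_+(q^{-1}R)D(q)\bigr).
\]
Einsiedler, Mozes, Shah and Shapira \cite{EMSS} showed that $\cA_q(f)$ tends to the integral of $f$ as $q\to\infty$, for bounded continuous $f$. El-Baz, Lee and Str\"ombergsson \cite{ELS} showed that for smooth $f$ the difference decays like an explicit power of $q$. Our purpose is to give a simpler proof of this second theorem.

\subsection{Formal statement of the main result}
We use the Sobolev norms of \cite{ELS}. Fix a basis of the Lie algebra of $\R^{dn}\times\rH$, acting on functions by right differentiation. For $p\in\{2,\infty\}$ and an integer $j\ge0$, let $S_{p,j}(f)$ be the sum of the norms $\|\cD f\|_{{\rm L}^p}$ over all monomials $\cD$ of order at most $j$ in this basis. For $j<s<j+1$ put
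\[
S_{p,s}(f)=S_{p,j}(f)^{j+1-s}\,S_{p,j+1}(f)^{s-j}.
\]
Another basis gives equivalent norms. The space ${\rm C}^k_b$ consists of the ${\rm C}^k$ functions with $S_{\infty,k}(f)<\infty$. The same notation applies on $\SL_d(\Z)\bs\SL_d(\R)$.

Let $\theta\ge0$ be any admissible exponent in the Ramanujan conjecture for the Hecke eigenvalues of Maass forms on $\SL_2(\Z)$. Kim and Sarnak \cite{KS} showed that one may take $\theta=7/64$.

\begin{theorem}\label{thm:main}
Put
\[
\kappa=d(n+1),\qquad
\vartheta=\begin{cases}n-1&(n\ge2),\\ \frac12&(n=1),\end{cases}
\]
and, if $n<d$,
\[
\kappa'=\tfrac12(d^2-1),\qquad
\vartheta'=\begin{cases}\frac12\min(n,d-n)&(d\ge3),\\ \frac12-\theta&(d=2).\end{cases}
\]
Let $k$ be the least integer exceeding $\kappa$ and, if $n<d$, also $\kappa'$. Then for all $0<\ve<\frac12$, $f\in{\rm C}^k_b(\T\times\Gamma\bs\Gamma\rH)$ and $q\ge1$,
\[
\biggl|\cA_q(f)-\int_\T\int_{\Gamma\bs\Gamma\rH}f\,d\mu_\rH\,dT\biggr|
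\ll_{d,\ve}
S_{\infty,\kappa+\ve}(f)\,q^{-\vartheta+\ve}+S_{2,\kappa'+\ve}(f)\,q^{-\vartheta'+\ve},
\]
where the last term is omitted if $n=d$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{ELS} this estimate is proved with $\kappa=2dn$. Since $d(n+1)\le2dn$ and $S_{\infty,s}(f)$ is nondecreasing in $s$, Theorem \ref{thm:main} contains that theorem in all cases.
\end{remark}

\subsection{Discussion of the result and layout of the proof}
The question goes back to Marklof's work on Frobenius numbers \cite{Marklof}. The answer in \cite{EMSS} rests on measure rigidity and gives no rate. Rates for $n=1$ were found by Lee and Marklof \cite{LM} for $d=2$, and by El-Baz, Huang and Lee \cite{EHL} for general $d$. For $n\ge2$, the only earlier effective proof we know is the one in \cite{ELS}.

A point of $\Gamma\bs\Gamma\rH$ is a lattice $L\subset\R^d$ together with $n$ points $v_1,\dots,v_n$ of $\R^d/L$. In \cite{ELS} the test function is expanded in a Fourier series in $T$ and all the $v_i$ at once, and this creates two difficulties. First, the sum over those $R$ which give a fixed lattice is a matrix Kloosterman sum. It is bounded using the work of Erd\'elyi and T\'oth \cite{ET} for prime moduli, and by a long separate analysis for prime powers (see also \cite{ETZ}). Second, the frequencies are $n$-tuples of dual lattice vectors. Summing over them requires the $n$th moment of a lattice point count, which is handled with successive minima, adjoint Hecke operators and Rogers' formula \cite{Rogers}.

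We avoid both difficulties by treating the $v_i$ \emph{one at a time}, through a telescoping sum. A frequency for $v_i$ is a single vector $w\in\Z^d$, and the Fourier coefficient is an unknown function of $L$ and the other $v_j$. Adding multiples of the $i$th column of $R$ to the other columns leaves this coefficient unchanged and changes the phase \emph{linearly}. Hence only those $R$ contribute for which $w$ satisfies $d-1$ congruences. For prime $q$ and $q\nmid w$, these hold for a proportion $O(q^{1-d})$ of all $R$. About $q^{d-n}$ frequencies are relevant, and the product is the required $q^{1-n}$. Composite moduli cost only divisor functions. This argument is Proposition \ref{prop:key}.

The rest of the framework is inherited. The coordinates in Section \ref{sec:points} are essentially those of \cite{EMSS,ELS}. Fourier expansion along the fibres, as in Section \ref{sec:fourier}, follows Str\"ombergsson \cite{Str}. The main term is treated in Section \ref{sec:hecke} by Hecke operators, as in \cite{LM,EHL,ELS}, and the passage to a pointwise bound follows \cite[Lemma 5]{SV}. Summation over unipotent subgroups is a familiar source of cancellation, and \cite{ET} uses it within Bruhat decompositions. What we add is the telescoping, together with the observation that one such subgroup and an orbit count then give the full saving (Sections \ref{sec:sums} and \ref{sec:proof}).

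No result of \cite{ELS}, \cite{ET} or \cite{ETZ} is used in the proof. We quote two deep results, both also quoted in \cite{ELS}: the ${\rm L}^2$ bound for Hecke operators (Theorem \ref{thm:hecke}), needed only if $n<d$, and Weil's bound \eqref{eq:weil}, needed only if $n=1$. Inputs of this kind are inherent in the problem. For $f$ depending only on $L$, Theorem \ref{thm:main} is a statement about Hecke points, and for $n=d=1$ it implies square-root cancellation in classical Kloosterman sums.

\subsection{A consequence of the proof}
Taking $d=n$ in Proposition \ref{prop:key} bounds matrix Kloosterman sums to an arbitrary modulus, with the best possible general exponent. This is recorded in Section \ref{sec:byproduct}.

Throughout, $e(x)=e^{2\pi\sqrt{-1}\,x}$ and $e_q(x)=e(x/q)$. We write $\tau$ for the divisor function, and $|\cdot|$ for the largest absolute value of an entry of a vector or matrix. Implied constants depend only on $d$ and $\ve$.

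\section{Coordinates for the primitive rational points}\label{sec:points}

Let $\cL=\SL_d(\Z)\bs\SL_d(\R)$ be the space of lattices $L=\Z^dg$ of covolume one, and let $\mu_0$ be its invariant probability measure. If $n=d$, let $\cL$ instead consist of the single lattice $\Z^d$. Lattices consist of row vectors, and the dual lattice $L^*=\{\eta:L\eta\subset\Z\}$ consists of column vectors.

The group law in $\rH$ is
\begin{equation}\label{eq:law}
h(g,V)\,h(g',V')=h(gg',Vg'+V').
\end{equation}
So we may identify $\Gamma h(g,V)$ with the tuple $(L,v_1,\dots,v_n)$, where $L=\Z^dg\in\cL$ and $v_i\in\R^d/L$ is the class of the $i$th row of $V$. Then $d\mu_\rH=dv_1\cdots dv_n\,d\mu_0(L)$, where $dv_i$ is the Haar probability measure on $\R^d/L$. By \eqref{eq:law} with $g'=I_d$, the partial derivatives in the coordinates of the $v_i$ are right derivatives.

From now on $X$ denotes an element of $\GL_d(\Zq)$, and $\E$ denotes the average over all $X$. We write
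\[
r_1,\dots,r_d\ \text{ for the columns of }X,\qquad
c_1,\dots,c_d\ \text{ for the rows of }X^{-1},
\]
and we put
\[
R=(r_1\ \cdots\ r_n),\qquad
\Lambda_R=\{x\in\Z^d: xR\equiv0\bmod q\},\qquad
L_R=q^{-n/d}\Lambda_R.
\]
Since $q\Z^d\subset\Lambda_R$, each $q^{-n/d}c_j$ is a well-defined point of $\R^d/L_R$.

\begin{lemma}\label{lem:coord}
\leavevmode
\begin{enumerate}
\item[(a)] As $X$ runs through $\GL_d(\Zq)$, the matrix $R$ runs through $\cR_q$, taking each value equally often.
\item[(b)] We have $\Gamma n_+(q^{-1}R)D(q)=(L_R,q^{-n/d}c_1,\dots,q^{-n/d}c_n)$.
\item[(c)] The dual lattice $L_R^*$ consists of the vectors $q^{n/d-1}w$, where $w\in\Z^d$ and $c_jw\equiv0\bmod q$ for all $j>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the matrix with rows $c_1,\dots,c_n$. Then $CR\equiv I_n$, so $R$ is primitive. Conversely, a primitive matrix has rank $n$ modulo each prime dividing $q$. By the Chinese remainder theorem it can therefore be completed to an element of $\GL_d(\Zq)$. The map $X\mapsto R$ commutes with left multiplication, so its fibres have equal size. This proves (a).

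Lift $R$ and $C$ to integer matrices. The lattice $\Lambda_R$ has index $q^n$ in $\Z^d$, so $\Lambda_R=\Z^dA$ with $\det A=q^n$. If $n=d$, take $A=qI_d$. Then
\[
\matr{A}{-q^{-1}AR}{C}{q^{-1}(I_n-CR)}\,n_+(q^{-1}R)D(q)=h(q^{-n/d}A,\,q^{-n/d}C).
\]
The first matrix is integral, and this identity shows that its determinant is $1$. This proves (b).

Finally, $x\equiv\sum_j(xr_j)c_j$ for every $x\in\Z^d$. Hence $\Lambda_R$ is generated by $q\Z^d$ and lifts of $c_{n+1},\dots,c_d$, which gives (c).
\end{proof}

\section{Fourier analysis, one row at a time}\label{sec:fourier}

Let $f$ and $\ve$ be as in Theorem \ref{thm:main}, and set
\[
\of(L)=\int f(T,L,v_1,\dots,v_n)\,dT\,dv_1\cdots dv_n.
\]
For $1\le i\le n$, $N\in\M_{n\times d}(\Z)$ and $\eta\in L^*$, define
\[
\hf_i(N,\eta;L,v_{i+1},\dots,v_n)=\int f(T,L,v_1,\dots,v_n)\,e\bigl(-\tr(NT)-v_i\eta\bigr)\,dT\,dv_1\cdots dv_i.
\]

\begin{lemma}\label{lem:fourier}
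Uniformly in $L,v_{i+1},\dots,v_n$, we have
\begin{equation}\label{eq:decay}
\bigl|\hf_i(N,\eta;L,v_{i+1},\dots,v_n)\bigr|\ll S_{\infty,\kappa+\ve}(f)\,(1+|N|+|\eta|)^{-\kappa-\ve}.
\end{equation}
Moreover $f=\of+f_0+f_1+\dots+f_n$, where the $f_i$ are given by the absolutely convergent series
\begin{align*}
f_0&=\sum_{N\ne0}\hf_n(N,0;L)\,e\bigl(\tr(NT)\bigr),\\
f_i&=\sum_{N}\ \sum_{\eta\in L^*\setminus\{0\}}\hf_i(N,\eta;L,v_{i+1},\dots,v_n)\,e\bigl(\tr(NT)+v_i\eta\bigr)\qquad(1\le i\le n).
\end{align*}
\end{lemma}

\begin{proof}
Let $j\le k$. Integrate by parts $j$ times in the coordinate of $(T,v_i)$ which corresponds to the largest entry of $(N,\eta)$. Together with the trivial bound, this gives $|\hf_i|\ll S_{\infty,j}(f)(1+|N|+|\eta|)^{-j}$. A weighted geometric mean of the cases $j=\kappa$ and $j=\kappa+1$ is \eqref{eq:decay}.

Let $P_if$ be the integral of $f$ over $v_1,\dots,v_i$, with $P_0f=f$. The numbers $\hf_i$ are the Fourier coefficients of $P_{i-1}f$ as a function of $(T,v_i)$. This variable lies in a torus of dimension $dn+d=\kappa$, so the Fourier series converges absolutely by \eqref{eq:decay}. Its terms with $\eta=0$ add up to $P_if$. Hence $f_i=P_{i-1}f-P_if$ for $1\le i\le n$, and likewise $f_0=P_nf-\of$. The sum telescopes.
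\end{proof}

\section{Equidistribution of Hecke points}\label{sec:hecke}

Suppose in this section that $n<d$. For a function $\Phi$ on $\cL$, let $\cT_q\Phi(L)$ be the average of $\Phi(q^{-n/d}L')$ over all sublattices $L'\subset L$ with $L/L'\cong(\Zq)^n$. This is the normalized Hecke operator of the diagonal matrix with $n$ entries $q$ and $d-n$ entries $1$. It commutes with right translations. We quote the following bound.

\begin{theorem}[\cite{COU}, \cite{GM}]\label{thm:hecke}
If $\Phi\in{\rm L}^2(\cL)$ has mean zero, then $\|\cT_q\Phi\|_2\ll q^{-\vartheta'+\ve}\|\Phi\|_2$.
\end{theorem}

For $d\ge3$ this is due to Clozel, Oh and Ullmo \cite[Theorem 1.1, Remark (3) on p.~332, and \S5.1]{COU}. For $d=2$ the usual formulation \cite[\S3]{GM} concerns the operator $\widetilde\cT_m$ which sums over all rescaled sublattices of index $m$. It says that $\widetilde\cT_m$ has norm $O(m^{1/2+\theta+\ve})$ on functions of mean zero. The stated form follows, because the sum over the sublattices with cyclic quotient of order $q$ has at least $q$ terms and equals $\sum_{a^2\mid q}\mu(a)\widetilde\cT_{q/a^2}$, with $\mu$ the M\"obius function.

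\begin{proposition}\label{prop:hecke}
For $\Phi\in{\rm C}^k_b(\cL)$ we have
\[
\biggl|\cT_q\Phi(\Z^d)-\int_\cL\Phi\,d\mu_0\biggr|\ll S_{2,\kappa'+\ve}(\Phi)\,q^{-\vartheta'+\ve}.
\]
\end{proposition}

\begin{proof}
Put $s=\kappa'+\ve$ and $j=\lfloor s\rfloor$, so that $j<s<j+1\le k$. Let $\Psi=\cT_q\Phi-\int\Phi\,d\mu_0$. If $\cD$ is a monomial of order between $1$ and $k$, then $\cD\Psi=\cT_q\cD\Phi$, and $\cD\Phi$ has mean zero by the invariance of $\mu_0$. Theorem \ref{thm:hecke} therefore gives $S_{2,s}(\Psi)\ll q^{-\vartheta'+\ve}S_{2,s}(\Phi)$.

Multiply $\Psi$ by a fixed smooth cutoff which equals $1$ at $\Z^d$ and is supported in a coordinate chart. Regard the product as a compactly supported function $u$ on $\R^{d^2-1}$. Since $s>\frac12(d^2-1)$, the Euclidean Sobolev inequality and H\"older's inequality for the Fourier transform give
\[
|\Psi(\Z^d)|\ll\|u\|_{H^s}\le\|u\|_{H^j}^{j+1-s}\,\|u\|_{H^{j+1}}^{s-j}\ll S_{2,s}(\Psi).\qedhere
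\]
\end{proof}

\section{Exponential sums over $\GL_d(\Zq)$}\label{sec:sums}

Write $\ord z$ for the additive order of a vector $z\in(\Zq)^l$. For $m\mid q$, the number of such vectors of order $m$ is
\[
J_l(m)=m^l\prod_{p\mid m}(1-p^{-l})\ge m^l/\tau(m).
\]
In particular $J_1$ is Euler's function $\varphi$.

\begin{lemma}\label{lem:orbits}
Let $l\ge1$ and $m\mid q$.
\begin{enumerate}
\item[(a)] The vectors of order $m$ in $(\Zq)^l$ form one orbit under $\GL_l(\Zq)$.
\item[(b)] The sum of $1/J_l(\ord z)$ over all $z\in(\Zq)^l$ with $mz=0$ equals $\tau(m)$.
\item[(c)] Let $w\in(\Zq)^d$ have order $m$. Put $y=X^{-1}w$ if $w$ is a column, and $y=wX$ if $w$ is a row. Then for every function $F\ge0$ on $(\Zq)^d$,
\[
\E\,F(y)\le\tau(m)\,m^{-d}\sum_{z:\ mz=0}F(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Euclid's algorithm brings a vector to the form $(a,0,\dots,0)$. If its order is $m$, then $a$ is a unit times $q/m$. This proves (a). In (b), each divisor of $m$ occurs as an order and contributes $1$. In (c), part (a) shows that $y$ is uniformly distributed among the $J_d(m)$ vectors of order $m$.
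\end{proof}

For $n=1$ we shall need Weil's bound, in the form \cite[Corollary 11.12]{IK}:
\begin{equation}\label{eq:weil}
\biggl|\sum_{t\in(\Zq)^\times}e_q(at+bt^{-1})\biggr|\le\tau(q)\gcd(a,b,q)^{1/2}q^{1/2}.
\end{equation}

The next two proofs use the same device. The substitution $X\mapsto Xu$ does not change $\E$, so we may average over any set of matrices $u\in\GL_d(\Zq)$ before taking absolute values. For $N\in\M_{n\times d}(\Z)$ we denote the rows of $N$ by $N_1,\dots,N_n$, so that $\tr(NR)=\sum_{j\le n}N_jr_j$.

\begin{proposition}\label{prop:key}
Let $1\le i\le n$ and $N\in\M_{n\times d}(\Z)$, and let $w\in(\Zq)^d$ be a column vector of order $m$. Let $\psi(X)$ depend only on $\Lambda_R$ and the rows $c_j$ with $j\ne i$. Assume that $|\psi|\le1$, and that $\psi(X)=0$ unless $c_jw=0$ for all $j>n$. Then
\[
\bigl|\E\,\psi(X)\,e_q\bigl(\tr(NR)+c_iw\bigr)\bigr|\le
\begin{cases}\tau(m)^2\,m^{1-d}&(n\ge2),\\ \tau(q)^3\,m^{1/2-d}&(n=1).\end{cases}
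\]
In both cases the right-hand side is at most $\tau(q)^3m^{n-d-\vartheta}$.
\end{proposition}

\begin{proof}
Put $y=X^{-1}w$, so that $y_j=c_jw$.

Suppose first that $n\ge2$. Choose $t_j\in\Zq$ for each $j\le n$ with $j\ne i$, and perform the column operations $r_j\mapsto r_j+t_jr_i$ on $X$. Their effect on $X^{-1}$ is $c_i\mapsto c_i-\sum_jt_jc_j$, with all other rows unchanged. The lattice $\Lambda_R$ is also unchanged, and hence so is $\psi$. The argument of $e_q$ increases by
\[
\sum_{j\le n,\ j\ne i}t_j\,(N_jr_i-y_j).
\]
On averaging over the $t_j$, we see that the sum is bounded by the proportion of $X$ for which
\begin{equation}\label{eq:survive}
y_j=N_jr_i\quad(j\le n,\ j\ne i)\qquad\text{and}\qquad y_j=0\quad(j>n).
\end{equation}

Let $y'\in(\Zq)^{d-1}$ be $y$ with its $i$th entry deleted. Then \eqref{eq:survive} says that $y'$ equals a certain vector which depends only on $r_i$. Now substitute $X\mapsto Xu$, where $u$ runs through the copy of $\GL_{d-1}(\Zq)$ occupying the rows and columns other than the $i$th. This fixes $r_i$ and replaces $y'$ by $u^{-1}y'$. By Lemma \ref{lem:orbits}(a), for each $X$ the proportion of $u$ for which $Xu$ satisfies \eqref{eq:survive} is at most $1/J_{d-1}(\ord y')$. Finally, by parts (c) and (b) of that lemma,
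\[
\E\,\frac1{J_{d-1}(\ord y')}\le\tau(m)m^{-d}\cdot m\cdot\tau(m),
\]
where the factor $m$ counts the values of the deleted entry.

Suppose next that $n=1$. Multiply $r_1$ by a unit $t$. This leaves $\psi$ unchanged and turns the argument of $e_q$ into $tN_1r_1+t^{-1}y_1$. Where $\psi\ne0$ we have $y_2=\dots=y_d=0$, so $y_1$ has order $m$, that is, $\gcd(y_1,q)=q/m$. By \eqref{eq:weil} and $\varphi(q)\ge q/\tau(q)$, the average over $t$ is at most $\tau(q)^2m^{-1/2}$ in absolute value. By Lemma \ref{lem:orbits}(c), the proportion of $X$ with $y_2=\dots=y_d=0$ is at most $\tau(m)m^{1-d}$. Multiplying the two bounds completes the proof.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $N\in\M_{n\times d}(\Z)$ be nonzero. Let $\psi(X)$ depend only on $\Lambda_R$, and assume that $|\psi|\le1$. Then
\[
\bigl|\E\,\psi(X)\,e_q\bigl(\tr(NR)\bigr)\bigr|\le\tau(q)^2\,(|N|/q)^n.
\]
\end{proposition}

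\begin{proof}
Choose a nonzero row $N_i$. Its order $m$ modulo $q$ satisfies $m=q/\gcd(q,N_i)\ge q/|N|$. Put $y=N_iX$, so that $y_j=N_ir_j$.

Replace $r_i$ by $\sum_{j\le n}t_jr_j$, where $t_i$ is a unit and the other $t_j\in\Zq$ are arbitrary. This preserves $\Lambda_R$, and replaces the term $N_ir_i$ of $\tr(NR)$ by $\sum_{j\le n}t_jy_j$. The average of $e_q(\sum_jt_jy_j)$ over the $t_j$ vanishes unless $y_j=0$ for all $j\le n$ with $j\ne i$. In that case it is the mean of the primitive roots of unity of order $\ord y_i$. These have sum $0$ or $\pm1$, so the mean is at most $1/J_1(\ord y_i)$ in absolute value. Parts (c) and (b) of Lemma \ref{lem:orbits} now bound the sum by
\[
\tau(m)m^{-d}\cdot m^{d-n}\cdot\tau(m)=\tau(m)^2m^{-n},
\]
where $m^{d-n}$ counts the values of $y_{n+1},\dots,y_d$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Write $S=S_{\infty,\kappa+\ve}(f)$. By Lemma \ref{lem:fourier},
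\begin{equation}\label{eq:split}
\cA_q(f)=\cA_q(\of)+\cA_q(f_0)+\sum_{i=1}^n\cA_q(f_i).
\end{equation}
By Lemma \ref{lem:coord}(a) and (b), each term is the average over $X$ of the corresponding function at the point $(q^{-1}R,L_R,q^{-n/d}c_1,\dots,q^{-n/d}c_n)$.

\subsection{The main term: $\cA_q(\of)$}
The integral of $f$ equals $\int_\cL\of\,d\mu_0$. If $n=d$, then $\cL$ is a point and this is exactly $\cA_q(\of)$.

Let $n<d$. The primitive matrices are the surjective homomorphisms $\Z^d\to(\Zq)^n$. Hence every sublattice with quotient isomorphic to $(\Zq)^n$ occurs as $\Lambda_R$ for exactly $\#\GL_n(\Zq)$ of them, and $\cA_q(\of)=\cT_q\of(\Z^d)$. Also,
\[
\of(\Z^dg)=\int_\T\int_{\M_{n\times d}(\R/\Z)}f\bigl(T,\Gamma h(I_d,V)h(g,0)\bigr)\,dV\,dT.
\]
Differentiating in $g$ under the integral sign shows that $\of\in{\rm C}_b^k(\cL)$. By the Cauchy--Schwarz inequality, it also gives $S_{2,j}(\of)\ll S_{2,j}(f)$ for $j\le k$. So Proposition \ref{prop:hecke} yields
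\begin{equation}\label{eq:main}
\biggl|\cA_q(\of)-\int_\cL\of\,d\mu_0\biggr|\ll S_{2,\kappa'+\ve}(f)\,q^{-\vartheta'+\ve}.
\end{equation}

\subsection{Error term 1: $\cA_q(f_0)$}
The coefficient $\hf_n(N,0;L_R)$ depends on $X$ only through $\Lambda_R$. By \eqref{eq:decay} and Proposition \ref{prop:linear},
\begin{equation}\label{eq:error1}
|\cA_q(f_0)|\ll S\,\tau(q)^2q^{-n}\sum_{N\ne0}|N|^{n-\kappa-\ve}\ll S\,\tau(q)^2q^{-n}.
\end{equation}
The series converges because $\kappa-n\ge dn$.

\subsection{Error term 2: $\cA_q(f_i)$ for $1\le i\le n$}
Write $\eta=q^{n/d-1}w$ as in Lemma \ref{lem:coord}(c). At $v_i=q^{-n/d}c_i$ we have $e(v_i\eta)=e_q(c_iw)$. Hence
\[
\cA_q(f_i)=\sum_N\ \sum_{w\in\Z^d\setminus\{0\}}\E\,\psi_{N,w}(X)\,e_q\bigl(\tr(NR)+c_iw\bigr),
\]
where
\[
\psi_{N,w}(X)=\hf_i\bigl(N,q^{n/d-1}w;L_R,q^{-n/d}c_{i+1},\dots,q^{-n/d}c_n\bigr)
\]
if $c_jw\equiv0$ for all $j>n$, and $\psi_{N,w}(X)=0$ otherwise. This function depends only on $\Lambda_R$ and the $c_j$ with $j\ne i$. By \eqref{eq:decay} and $\kappa=dn+d$,
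\[
|\psi_{N,w}|\ll S\,(1+|N|)^{-dn-\ve/2}\,(1+q^{n/d-1}|w|)^{-d-\ve/2}.
\]
Apply Proposition \ref{prop:key} and sum over $N$. A vector $w\ne0$ whose order modulo $q$ is $m$ has the form $(q/m)z$ with $z\in\Z^d\setminus\{0\}$. Therefore
\[
|\cA_q(f_i)|\ll S\,\tau(q)^3\sum_{m\mid q}m^{n-d-\vartheta}\sum_{z\in\Z^d\setminus\{0\}}\Bigl(1+\frac{q^{n/d}|z|}{m}\Bigr)^{-d-\ve/2}.
\]
On the unit cube centred at $z\ne0$ we have $|x|\le2|z|$. So the inner sum is at most a constant times
\[
\int_{\R^d}\Bigl(1+\frac{q^{n/d}|x|}{m}\Bigr)^{-d-\ve/2}dx\ll m^dq^{-n}.
\]
Since $\vartheta<n$, we conclude that
\begin{equation}\label{eq:error2}
|\cA_q(f_i)|\ll S\,\tau(q)^3q^{-n}\sum_{m\mid q}m^{n-\vartheta}\le S\,\tau(q)^4q^{-\vartheta}.
\end{equation}

Insert \eqref{eq:main}, \eqref{eq:error1} and \eqref{eq:error2} into \eqref{eq:split}, and use $\tau(q)^4\ll q^\ve$. This proves Theorem \ref{thm:main}. \qed

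\section{A by-product: matrix Kloosterman sums}\label{sec:byproduct}

For $A,B\in\M_n(\Zq)$, put
\[
K_n(A,B;q)=\sum_{X\in\GL_n(\Zq)}e_q\bigl(\tr(AX+BX^{-1})\bigr).
\]

\begin{corollary}
Let $n\ge2$ and $m=q/\gcd(q,B)$. Then
\[
|K_n(A,B;q)|\le\tau(m)^2\,m^{1-n}\,\#\GL_n(\Zq).
\]
\end{corollary}

\begin{proof}
For invertible $P$ and $Q$, the sum is unchanged when $(A,B)$ is replaced by $(PAQ,Q^{-1}BP^{-1})$. Using the Smith normal form, we may thus assume that the first of the columns $b_1,\dots,b_n$ of $B$ has order $m$. We have $\tr(BX^{-1})=\sum_jc_jb_j$. Apply Proposition \ref{prop:key} with $d=n$, $i=1$, $N=A$, $w=b_1$ and $\psi(X)=e_q(\sum_{j\ge2}c_jb_j)$.
\end{proof}

\begin{remark}
Since $K_n(A,B;q)=K_n(B,A;q)$, this recovers the second bound of \cite[Theorem 5.11]{ELS}. For a prime $p$ and $(A,B)\ne(0,0)$, it gives the bound $2p^{n^2-n+1}$ of \cite[Corollary 1.11]{ET} with $4$ in place of $2$. An example in \cite{ET} shows that this exponent is sharp. The corollary does not recover the stronger bounds proved there for invertible $A$ and $B$.
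\end{remark}

\begin{thebibliography}{EMSS16}

\bibitem[COU01]{COU}
L.~Clozel, H.~Oh and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem[EMSS16]{EMSS}
M.~Einsiedler, S.~Mozes, N.~Shah and U.~Shapira, \emph{Equidistribution of primitive rational points on expanding horospheres}, Compos. Math. \textbf{152} (2016), 667--692.

\bibitem[EHL18]{EHL}
D.~El-Baz, B.~Huang and M.~Lee, \emph{Effective joint equidistribution of primitive rational points on expanding horospheres}, arXiv:1811.04019.

\bibitem[ELS22]{ELS}
D.~El-Baz, M.~Lee and A.~Str\"ombergsson, \emph{Effective equidistribution of primitive rational points on expanding horospheres}, arXiv:2212.07408.

\bibitem[ET21]{ET}
M.~Erd\'elyi and \'A.~T\'oth, \emph{Matrix Kloosterman sums}, arXiv:2109.00762.

\bibitem[ETZ22]{ETZ}
M.~Erd\'elyi, \'A.~T\'oth and G.~Z\'abr\'adi, \emph{Matrix Kloosterman sums modulo prime powers}, arXiv:2209.08021.

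\bibitem[GM03]{GM}
D.~Goldstein and A.~Mayer, \emph{On the equidistribution of Hecke points}, Forum Math. \textbf{15} (2003), 165--189.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[KS03]{KS}
H.~Kim and P.~Sarnak, Appendix 2 to H.~Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[LM18]{LM}
M.~Lee and J.~Marklof, \emph{Effective equidistribution of rational points on expanding horospheres}, Int. Math. Res. Not. (2018), 6581--6610.

\bibitem[Mar10]{Marklof}
J.~Marklof, \emph{The asymptotic distribution of Frobenius numbers}, Invent. Math. \textbf{181} (2010), 179--207.

\bibitem[Rog55]{Rogers}
C.~A.~Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.

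\bibitem[Str15]{Str}
A.~Str\"ombergsson, \emph{An effective Ratner equidistribution result for $\SL(2,\R)\ltimes\R^2$}, Duke Math. J. \textbf{164} (2015), 843--902.

\bibitem[SV05]{SV}
A.~Str\"ombergsson and A.~Venkatesh, \emph{Small solutions to linear congruences and Hecke equidistribution}, Acta Arith. \textbf{118} (2005), 41--78.

\end{thebibliography}

\end{document}
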